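# Nonlinear system identification with guaranteed accuracy: the Lorenz-96 model from one third of its variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimization based state and parameter estimation method is analyzed for the $D$-dimensional Lorenz-96 model. We prove that $3\lceil D/9\rceil+1$ variables at fixed positions determine the forcing and, after a transient, the state. This holds for every trajectory and every positive forcing. Earlier guarantees covering every trajectory require at least half of the variables. For time series of length $T=N\Delta t$ with noise variance $\sigma^2$, every global minimizer of the cost function has mean square error $O(\sigma^2\Delta t+\Delta t^2+1/T)$. For a given amplitude bound, the constant is independent of $D$ and $T$. For sufficiently dense sampling, an algorithm employing automatic differentiation attains this accuracy in $O(DN\log^2(1/\Delta t))$ operations, without a supplied initial guess.

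## 1. Introduction

Before a model of a dynamical process can be used, its parameters and its hidden variables have to be estimated from time series. A common approach is to minimize a cost function that penalizes both the misfit to the data and the violation of the model equations. Schumann-Bischoff, Luther and Parlitz [1] obtained the sparse Jacobian of such a cost function by automatic differentiation and passed it to a Levenberg–Marquardt routine. In a twin experiment they recovered the state and the forcing of the 80-dimensional Lorenz-96 model [2] from 40 observed variables. The experiment does not show that the minimum is always close to the true trajectory, or that it will be found. Local minima are a serious obstacle when few variables are observed [3].

How many variables are needed has been studied in several ways.

- Numerical work indicates that synchronization requires about $0.4D$ observed variables [4].
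- Law, Sanz-Alonso, Shukla and Stuart [5] proved accurate filtering for every trajectory when two thirds of the variables are observed. They pointed out the gap between this result and numerical experience.
- The feedback vertex set criterion of Fiedler, Mochizuki, Kurosawa and Saito [6] also covers every trajectory. For even $D$ it applies to every second variable plus one more. It cannot go below $D/2$, because any two neighbouring variables form a feedback loop.
- Paulin, Jasra, Crisan and Beskos [7] solved the model equations successively for neighbouring variables. They showed that three adjacent variables determine *almost every* initial state. In [8] they combined an initial estimator with Newton's method and obtained errors of order $\sigma^2\Delta t$. Their constants depend on the trajectory, the dimension and the time window, and their reconstruction divides by variables that may vanish.

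Here we obtain a guarantee for *every* trajectory with one third of the variables. We use the successive solution of [7] and analyze what happens when it breaks down. The new ingredient is that two identically vanishing variables cannot lie close together, except in a stationary configuration that can still be identified.

Section 2 describes the method and states the results. Section 3 proves stability and accuracy for the Lorenz-96 model, and Section 4 treats the minimization. Two algebraic lemmas are proved in the Appendix.

## 2. State and parameter estimation method

The model is

$$
\dot x_k=f_k(x)+p,\qquad f_k(x)=x_{k-1}(x_{k+1}-x_{k-2})-x_k, \tag{1}
$$

with a cyclic index $k$ and $D\ge4$. When convenient, we regard $x$ as a $D$-periodic solution on the lattice $\mathbb Z$. We assume

$$
0<p_-\le p\le p_+,\qquad |x_k(t)|\le R\quad(0\le t\le T),\qquad T\ge1 .
$$

Since $\frac12\frac{d}{dt}|x|^2=-|x|^2+p\sum_kx_k$, every trajectory satisfies this with $R=\max(|x(0)|,\sqrt D\,p_+)$. Here $|\cdot|$ is the Euclidean norm.

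A set $S$ of observed sites is called *admissible* if any nine consecutive sites contain a site $c$ with $c,c+1,c+3\in S$. We use the admissible set

$$
S=\{2\}\cup\{9i,\ 9i+1,\ 9i+3:\ 0\le i<\lceil D/9\rceil\}\pmod D. \tag{2}
$$

The additional site 2 serves to estimate $p$. For the dimension $D=80$ considered in [1], this set has 28 elements.

The data are

$$
\eta_k(n)=x_k(t_n)+\xi_k(n),\qquad k\in S,\quad t_n=n\Delta t,\quad n=0,\dots,N,
$$

with $T=N\Delta t$ and independent noise $\xi_k(n)\sim\mathcal N(0,\sigma^2)$.

Throughout, $K$ denotes constants that may change from line to line. They depend only on $R$, $p_\pm$, an upper bound for $\sigma$, and the weight $\alpha$ introduced below. They do not otherwise depend on $D$, $T$, $\Delta t$ or the trajectory.

### 2.1. Cost function

For a function $v$ on the grid of sites and sampling times, let

$$
\partial v(n)=\frac{v(n+1)-v(n)}{\Delta t},\qquad
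\|v\|^2=\Delta t\sum_{n,k}v_k(n)^2,\qquad
\|v\|_1^2=\|v\|^2+\|\partial v\|^2 .
$$

The sum runs over all points at which the function is defined. A subscript $S$ restricts a norm or scalar product to $k\in S$.

The forcing is estimated first. With $\psi(t)=6t(T-t)/T^3$, put

$$
\hat p=\Delta t\sum_{n=0}^{N-1}\Big[(\psi-\dot\psi)(t_n)\,\eta_2(n)-\psi(t_n)\,\eta_1(n)\big(\eta_3(n)-\eta_0(n)\big)\Big]. \tag{3}
$$

The modelling error of a grid function $y$ is $u[y]=\partial y-f(y)-\hat p$. For fixed $0<\alpha<1$, the cost function is

$$
C(y)=\alpha\|y-\eta\|_S^2+(1-\alpha)\|u[y]\|^2,\qquad |y_k(n)|\le R. \tag{4}
$$

Up to normalization, these are the data and model terms of [1] with unit weights and forward differences. The bounds are imposed exactly, and no smoothing term is needed.

The Jacobian of $u$ at $\bar x$ is $A_{\bar x}v=\partial v-f'(\bar x)v$, where

$$
(f'(\bar x)v)_k=\bar x_{k-1}(v_{k+1}-v_{k-2})+v_{k-1}(\bar x_{k+1}-\bar x_{k-2})-v_k . \tag{5}
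$$

Because $f$ is quadratic, $u[y]-u[x]=A_{(x+y)/2}(y-x)$.

### 2.2. Accuracy of the estimates

There is a $\Delta t_0\in(0,1/2]$, with the same dependence as $K$, such that the following statements hold for $\Delta t\le\Delta t_0$.

**Theorem 1 (stability).** *Let $S$ be admissible. Then*

$$
\|v\|_1^2\le K\big(\|v\|_S^2+\|A_{\bar x}v\|^2+|v(0)|^2\big) \tag{6}
$$

*in each of the following cases:*

*(i) $v=y-x$ and $\bar x=(x+y)/2$, where $y$ is any grid function bounded by $R$;*

*(ii) $\bar x=x$ and $v$ is arbitrary.*

*Moreover, two solutions of (1) with the same forcing that are bounded by $R$ and agree on $S$ for $t\ge0$ satisfy $|x_k(t)-y_k(t)|\le Ke^{-t/K}$ for all $k$.*

For the set (2), agreement on $S$ already implies equality of the forcings, by the equation for site 2.

**Theorem 2 (accuracy).** *For the set (2) we have $\mathbb E(\hat p-p)^2\le K(\sigma^2/N+\Delta t^2)$. Every estimate $\hat y$ that is bounded by $R$ and has $C(\hat y)\le C(x)$, in particular every global minimizer of (4), satisfies*

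$$
\frac{\mathbb E\|\hat y-x\|^2}{DT}\le K\Big(\sigma^2\Delta t+\Delta t^2+\frac1T\Big). \tag{7}
$$

**Theorem 3 (computation).** *If in addition $\sigma^2\Delta t\,\log(DT)\le1/K$, the algorithm of Section 4 computes an estimate satisfying (7) in at most $KDN\log^2(1/\Delta t)$ arithmetic operations.*

The term $1/T$ accounts for the initial transient. The noise amplitude need not be small, since only the product $\sigma^2\Delta t$ has to be.

## 3. Lorenz-96 model

The synchronization argument of [5] cannot prove Theorem 1. To see this, replace the observed variables by their true values and linearize at the solution $x\equiv p$. A gap of five hidden sites then has the eigenvalues $p\zeta-1$ with $\zeta^2(\zeta^3+3)=0$. It is therefore unstable for $p>2\cdot3^{-1/3}\approx1.39$. We have to use the equations of the observed variables as well.

### 3.1. Uniqueness

We consider bounded solutions on $\mathbb Z\times(-\infty,0]$. They solve a polynomial differential equation in $\ell^\infty$, so all components are analytic in $t$. We repeatedly use that a bounded solution of $\dot g+g=\text{const}$ on $(-\infty,0]$ is constant.

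The following two lemmas are proved in the Appendix.

**Lemma 1.** *Let $p>0$, and let $x$ be a bounded solution on $\mathbb Z\times(-\infty,0]$ with $x_0\equiv x_{m+1}\equiv0$, where $2\le m\le6$. Then $m=6$, $p>7.5$ and $x_1\equiv x_8\equiv p$. Furthermore, $(x_2,\dots,x_6)=(s,r,q,w,z)$ is constant and, with $\varphi=w-p$,*

$$
1<s<1.24,\quad -1<r<-0.83,\quad 0<q<0.55,\quad 1.6<\varphi<2.2,\quad \frac p{2.2}<z<\frac p{1.6}. \tag{8}
$$

**Lemma 2.** *Let $p>7.5$, let $s,r,q,w,z$ be any numbers satisfying (8), and let $\operatorname{Re}\mu\ge1$. Then the system*

$$
\begin{aligned}
\mu v_2&=pv_3, &\mu v_3&=(q-p)v_2+sv_4,\\
\mu v_4&=(w-s)v_3+r(v_5-v_2),\quad &\mu v_6&=-wv_4-qv_5,\\
0&=zv_5+\varphi v_6
\end{aligned} \tag{9}
$$

*has only the zero solution.*

The next statement treats differences of solutions ($\lambda>0$) and linearized perturbations ($\lambda=0$) together.

**Proposition.** *Let $p>0$, $\lambda\ge0$, and let $S$ be admissible. On $\mathbb Z\times(-\infty,0]$, let $x$ be a bounded solution of (1), and let $v$ be a bounded solution of*

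$$
\dot v=f'(\bar x)v,\qquad \bar x=x+\lambda v/2 .
$$

*If $v_k\equiv0$ for all $k\in S$, then $v\equiv0$.*

*Proof.* The function $y=x+\lambda v$ also solves (1), and $v$ is analytic in $t$ for the same reason as $x$. Let $Z=\{k:v_k\equiv0\}$. On $Z$ we have $x=y=\bar x$.

If $c,c+1,c+3\in S$, then (5) gives $\dot v_{c+2}+v_{c+2}=0$, so $c+2\in Z$. Hence $Z$ contains blocks of four consecutive sites that are separated by gaps of at most five sites.

Suppose that some gap contains sites outside $Z$. Shift the index so that the first of these sites is $2$, and call the last one $m$. Then $2\le m\le6$, and the sites $-1,0,1,m+1,m+2,m+3$ belong to $Z$. The equations for $v_1$ and $v_{m+2}$ reduce to

$$
\bar x_0v_2\equiv0,\qquad \bar x_{m+1}v_m\equiv0 .
$$

By analyticity, both $x$ and $y$ vanish identically at the sites $0$ and $m+1$. Lemma 1 applies to each of them. Thus $m=6$, and $(\bar x_2,\dots,\bar x_6)$ is constant. It satisfies (8), because these conditions are convex.

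It follows that $(v_2,\dots,v_6)$ solves a closed linear system with constant coefficients. The equation for $v_7$ adds the constraint $zv_5+\varphi v_6=0$. The solutions that satisfy this constraint and are bounded for $t\le0$ form a finite-dimensional space that is invariant under differentiation. This space is nonzero, so its complexification contains a nonzero solution proportional to $e^{(\mu-1)t}$. Boundedness requires $\operatorname{Re}\mu\ge1$. The equations for the sites $2,3,4,6,7$ are exactly (9), which contradicts Lemma 2. ∎

### 3.2. Stability

We now turn uniqueness into an estimate by compactness, in the manner familiar from regularity theory [9]. For a grid point $P=(k,n)$, let $B_L(P)$ consist of the grid points $(k',n')$ with $|k'-k|\le L$ and $t_n-L\le t_{n'}\le t_n$. Put

$$
E_L(P)=\Delta t\sum_{\substack{(k',n')\in B_L(P)\\ n'<n}}\Big[(A_{\bar x}v)_{k'}(n')^2+\mathbf 1_S(k')\,v_{k'}(n')^2\Big].
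$$

**Lemma 3.** *There are $\ell$, $K$ and $\Delta t_0$ such that, in both cases of Theorem 1,*

$$
v(P)^2\le KE_\ell(P)+\tfrac14\max_{B_\ell(P)}v^2 \tag{10}
$$

*whenever $t_n\ge\ell$ and $\Delta t\le\Delta t_0$. The grid function $v$ need not be periodic in $k$.*

*Proof.* Otherwise, for every integer $j$ there is a counterexample with $\ell=K=j$ and $\Delta t\le1/j$. Translate its point $P$ to the origin. Let $M_j>0$ be the maximum of $|v|$ on its box, and put $\tilde v=v/M_j$. Then

- $|\tilde v|\le1$ on the box,
- $|\tilde v(P)|>1/2$,
- the quantity $E_j(P)$ formed with $\tilde v$ is less than $1/j$.

In case (i), $\bar x=x+\lambda_j\tilde v/2$ with $\lambda_j=M_j\le2R$. In case (ii), the same formula holds with $\lambda_j=0$.

The identity $\partial\tilde v=f'(\bar x)\tilde v+A_{\bar x}\tilde v$ bounds the time derivatives of the piecewise linear interpolants locally in $L^2$. The true trajectories are uniformly Lipschitz. By the Arzelà–Ascoli theorem, $x$ and $\tilde v$ converge locally uniformly on $\mathbb Z\times(-\infty,0]$ along a subsequence. We may also assume that $p$, $\lambda_j$ and the indicator functions of the translated sets $S$ converge. The limiting set is admissible.

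Passing to the limit in the integrated equations gives all hypotheses of the Proposition. But the limit of $\tilde v$ has modulus at least $1/2$ at the origin, a contradiction. ∎

*Proof of Theorem 1.* Apply (10) again at a point where its maximum is attained, and continue in this way. If $t_n\ge J\ell$, then $J$ steps give

$$
v(P)^2\le K\sum_{j=1}^J4^{-j}E_{j\ell}(P)+4^{-J}\max_{B_{J\ell}(P)}v^2 . \tag{11}
$$

For two exact solutions that agree on $S$, the terms $E_{j\ell}$ tend to zero as $\Delta t\to0$. Taking $J=\lfloor t/\ell\rfloor$ proves the last assertion of the theorem.

To obtain (6), continue the iteration until it reaches the layer $t<\ell$. This takes at least $\lfloor t_n/\ell\rfloor$ steps. If the layer is never reached, the remainder tends to zero. With $b_k=\max_{t_n<\ell}v_k(n)^2$, we get

$$
v(P)^2\le K\sum_{j\ge1}4^{-j}E_{j\ell}(P)+\sum_{j\ge\lfloor t_n/\ell\rfloor}4^{-j}\sum_{|k'-k|\le j\ell}b_{k'} .
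$$

Multiply by $\Delta t$ and sum over $P$. The overlap of the boxes contributes factors $O(j^2)$, which are summable against $4^{-j}$. Therefore

$$
\|v\|^2\le K\Big(\|v\|_S^2+\|A_{\bar x}v\|^2+\sum_kb_k\Big).
$$

The matrix $f'(\bar x)$ has norm at most $4R+1$. The discrete Gronwall inequality thus bounds $|v(n)|^2$ for $t_n\le\ell$ by $K(|v(0)|^2+\|A_{\bar x}v\|^2)$. The same bound follows for the part of $\|\partial v\|^2$ belonging to the layer. Since

$$
b_k\le2v_k(0)^2+2\ell\,\Delta t\sum_{t_n<\ell}(\partial v_k(n))^2,
$$

it also holds for $\sum_kb_k$. Finally, $\|\partial v\|\le\|A_{\bar x}v\|+K\|v\|$, and (6) follows. ∎

### 3.3. Measurement noise

*Proof of Theorem 2.* The function $\psi$ has integral one and vanishes at $0$ and $T$. Integrating the equation for site 2 against it gives

$$
p=\int_0^T\big[(\psi-\dot\psi)x_2-\psi x_1(x_3-x_0)\big]\,dt .
$$

Noise terms at different sites are independent, so $\mathbb E\hat p$ is the Riemann sum of this integral. The derivative of the integrand is bounded by $K/T$, and hence the bias is at most $K\Delta t$. The $N$ terms of (3) are independent, each with variance at most $K\sigma^2\Delta t^2/T^2$. This proves the estimate for $\hat p$. Since $|\ddot x_k|\le K$ and $N\ge1/\Delta t$, it also gives

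$$
\mathbb E\|u[x]\|^2\le KDT(\sigma^2\Delta t+\Delta t^2). \tag{12}
$$

Next define $\|\xi\|_*=\sup_{v\ne0}\langle\xi,v\rangle_S/\|v\|_1$. At each site, the matrix $G=I+\partial^{\mathsf T}\partial$ has the eigenvalues

$$
1+\frac4{\Delta t^2}\sin^2\frac{\pi j}{2(N+1)}\ \ge\ 1+\frac{4j^2}{(T+\Delta t)^2},\qquad j=0,\dots,N .
$$

Hence $\operatorname{tr}G^{-1}\le1+\pi(T+\Delta t)/4\le3T$, and

$$
\mathbb E\|\xi\|_*^2=|S|\,\sigma^2\Delta t\operatorname{tr}G^{-1}\le3DT\sigma^2\Delta t . \tag{13}
$$

For $v=\hat y-x$, the inequality $C(\hat y)\le C(x)$ implies

$$
\alpha\|v\|_S^2+(1-\alpha)\|u[\hat y]\|^2\le2\alpha\|\xi\|_*\|v\|_1+(1-\alpha)\|u[x]\|^2 .
$$

Insert this into case (i) of (6), and use $|v(0)|^2\le4R^2D$. After absorbing the factor $\|v\|_1$, we obtain

$$
\|v\|_1^2\le K\big(\|\xi\|_*^2+\|u[x]\|^2+D\big).
$$

Together with (12) and (13), this proves (7). ∎

## 4. Minimization employing automatic differentiation

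As in [8], an initial estimate is followed by a Newton-type iteration. Estimate (11) allows the initial estimate to be computed from boxes of fixed size.

The algorithm uses a tolerance $\varepsilon\le1$, an integer $J$, and a coarse time step $H$ that is a multiple of $\Delta t$. They are chosen in this order, with $H\in[H_0/2,H_0]$ for a small constant $H_0$. We take $H_0$ small enough for Lemma 3 to apply with step $H$, and then require $\Delta t\le H_0/2$.

Let $t_*$ be the first coarse time not less than $J\ell+H$. Before $t_*$ the output is zero, which contributes at most $K/T$ to (7). If $T<t_*+1$, the zero output already satisfies (7). Otherwise we proceed as follows on the window $[t_*,T]$, after computing $\hat p$.

**First step.** Average the data over each coarse interval $(t-H,t]$, and call the result $\bar\eta(t)$. For each site $k$ and each coarse time $t\ge t_*$, consider the coarse grid points with $|k'-k|\le J\ell+2$ and times in $[t-J\ell,t]$. Search exhaustively for values $y\in H^2\mathbb Z\cap[-R,R]$ on this box with

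$$
|y-\bar\eta|\le K_0H\ \text{ on }S,\qquad |u[y]|\le K_0H . \tag{14}
$$

Here $u$ is formed with step $H$, wherever its stencil lies in the box. Keep the value at $(k,t)$, or zero if the search fails. Holding these values constant between coarse times defines $y^0$.

**Second step.** Starting from $y=y^0$, repeat the following $\lceil\log_2(1/\Delta t)\rceil$ times. Compute the minimizer $\tilde y$ of the linear least squares problem

$$
\|\tilde y-\eta\|_S^2+\|u[y]+A_y(\tilde y-y)\|^2+|\tilde y(t_*)-y^0(t_*)|^2 \tag{15}
$$

to relative accuracy $\Delta t$ in the norm $\|\cdot\|_1$. Clip each entry to the interval $[y^0-\varepsilon,y^0+\varepsilon]$, and take the result as the new $y$.

*Proof of Theorem 3.* Let $\mathcal G$ be the event that $|\hat p-p|\le H$ and that all coarse averages of the noise have modulus at most $H$. Gaussian tail bounds and Markov's inequality give

$$
\mathbb P(\mathcal G^c)\le\frac{2DT}{H}\exp\Big(-\frac{H^3}{2\sigma^2\Delta t}\Big)+\frac{\mathbb E(\hat p-p)^2}{H^2}\le K(\sigma^2\Delta t+\Delta t^2).
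$$

The last inequality uses the hypothesis of the theorem. The output is always bounded by $R+1$, so it suffices to consider $\mathcal G$.

On $\mathcal G$, the true trajectory rounded towards zero satisfies (14) for a constant $K_0$ depending only on $R$ and $p_+$. Thus every search succeeds. Extend any solution of (14) by $x$ outside its box, and apply (11) with step $H$. The squared error at $(k,t)$ is then at most $KH^2+4^{1-J}R^2$. For any prescribed $\varepsilon$, a large $J$ and a small $H_0$ therefore ensure $|y^0-x|\le\varepsilon$ at every grid point of the window.

Consequently, clipping never increases the error of an entry, and all iterates satisfy $|y-x|\le2\varepsilon$. By (5), $\|(A_y-A_x)v\|\le8\varepsilon\|v\|$. For small $\varepsilon$, case (ii) of (6) gives

$$
K^{-1}\|v\|_1^2\le Q_y(v):=\|v\|_S^2+\|A_yv\|^2+|v(t_*)|^2\le K\|v\|_1^2 . \tag{16}
$$

The upper bound uses $|v(t_*)|^2\le K\|v\|_1^2$, which holds because the window has length at least one.

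Put $e=x-y$ and $\omega_k=e_{k-1}(e_{k+1}-e_{k-2})$. Then

$$
u[y]+A_ye=u[x]+\omega,\qquad\|\omega\|\le4\varepsilon\|e\| .
$$

For the exact minimizer of (15), the normal equations tested with $v=\tilde y-x$ read

$$
Q_y(v)=\langle\xi,v\rangle_S-\langle u[x]+\omega,A_yv\rangle+(y^0-x)(t_*)\cdot v(t_*).
$$

Hence

$$
\|v\|_1\le K_1\big(\|\xi\|_*+\|u[x]\|+\sqrt D+\varepsilon\|e\|\big),
$$

where $K_1$ does not depend on $\varepsilon$. Choose $\varepsilon\le1/(4K_1)$. The inexact solution adds an error of at most $\Delta t(\|v\|_1+K\sqrt{DT})$. The next iterate therefore satisfies

$$
\|e_{\rm new}\|\le\tfrac12\|e\|+K\big(\|\xi\|_*+\|u[x]\|+\sqrt D+\Delta t\sqrt{DT}\big).
$$

After the prescribed number of repetitions, the contribution of the starting error is at most $K\Delta t\sqrt{DT}$. Now (12) and (13), applied on the window, yield (7).

It remains to count operations. The first step consists of at most $DN$ searches of bounded size. By (16), the normal equations of (15) have bounded condition number when preconditioned with $G$ at each site. Richardson iteration started from zero therefore reaches the required accuracy in $O(\log(1/\Delta t))$ steps.

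Each step needs one product with $A_y$, one with $A_y^{\mathsf T}$, and $D$ tridiagonal solves. The two products are one forward and one reverse sweep of automatic differentiation through the code for $u$. Each sweep costs a bounded multiple of an evaluation of $u$ [10], that is, $O(DN)$. The total is $O(DN\log^2(1/\Delta t))$. ∎

Unlike the procedure of [1], this algorithm needs no sparsity detection, no factorization of the full normal equations, and no continuation in $\alpha$.

## 5. Conclusion

For the Lorenz-96 model, three fixed sensors in every nine sites and one additional sensor suffice for stable state and parameter estimation on every trajectory. This halves the observed fraction required in [5] and goes below the limit of the graph criterion [6]. It also gives the optimization approach of [1] an error bound and a nearly linear operation count.

The result has limitations.

- The constants come from a compactness argument, and the constant cost of the exhaustive search may be very large. We do not claim that the sampling parameters of [1] lie in the range covered, and we report no numerical experiments.
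- Uniformity in $D$ presupposes a common amplitude bound $R$.
- The sensors must form an admissible set, which the alternating pattern of [1] does not.
- The delay equations treated in [1] are not considered here.

We do not know whether one third is optimal. The number nine enters only through Lemmas 1 and 2. If every variable is known to exceed a fixed positive modulus somewhere in each unit time interval, the limits in Lemma 3 have no identically vanishing variable. The same proofs then allow any fixed spacing in place of nine.

## Appendix A. Solutions with two vanishing variables

We prove Lemma 1. Write $\mathcal Lg=\dot g+g$. The equations for the sites $1$ and $m+2$ give $x_1\equiv x_{m+2}\equiv p$. Put $z=x_m$, $w=x_{m-1}$ and $\varphi=w-p$. The equation for site $m+1$ is

$$
z\varphi=p. \tag{A1}
$$

For $m=2$ this is impossible, because $w=p$.

For $m=3$ we have $\mathcal Lw=pz+p$ and $\mathcal Lz=p-pw$. This linear system has the eigenvalues $-1\pm ip$, so the bounded solution is constant. It has $\varphi=pz$ and $z=p(1-p)/(1+p^2)$. Thus $|z|<1$, whereas (A1) requires $z^2=1$.

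For $4\le m\le6$, let $q=x_{m-2}$, $r=x_{m-3}$ and $s=x_{m-4}$. Then

$$
\text{(a) }\ \mathcal Lz=p-wq,\qquad
\text{(b) }\ \mathcal L\varphi=q(z-r),\qquad
\text{(c) }\ \mathcal Lq=r(w-s)+p,
$$

together with

$$
\text{(d) }\ \begin{cases}
r=p,\quad s=0, & m=4,\\
\mathcal Lr=pq+p,\quad s=p, & m=5,\\
\mathcal Lr=s(q-p)+p,\quad \mathcal Ls=pr+p, & m=6.
\end{cases}
$$

### A.1. The solution is stationary

Suppose that $z$ is not constant. We first show that the solution lies on an algebraic curve. We then obtain a contradiction by expanding at infinity, as in singularity analysis [11].

Differentiating (A1) gives $q[z(z-r)-\varphi w]=p(2-\varphi)$. Hence $q\not\equiv0$, and

$$
r=\Phi(z,q):=z-\frac{p^2(z+1)}{z^3}-\frac{p(2-\varphi)}{zq}.
$$

*The functions $z$ and $q$ are algebraically dependent.* For $m=4$ this follows from $r=p$. For $m=5,6$, suppose that they are independent. The equations are then identities between rational functions, which we expand as $q\to\infty$ at fixed $z$. We have $\dot z=-wq+O(1)$, $\Phi=O(1)$, $\Phi_q=O(q^{-2})$ and

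$$
\Phi_z\dot z=\Gamma(z)\,q+O(1),\qquad \Gamma(z)=-p\Big(1+\frac1z\Big)\Big(1+\frac{p^2(2z+3)}{z^4}\Big).
$$

For $m=5$, (c) gives $\dot q=O(q)$, and (d) forces $\Gamma=p$.

For $m=6$, (c) and (d) give

$$
s\,(q-p+\Phi\Phi_q)=\Phi_z\dot z+\Phi_q(\Phi w+p-q)+\Phi-p .
$$

Thus $s$ is rational and $s=\Gamma(z)+O(1/q)$. It follows that $\dot q=O(q)$ and $\mathcal Ls=-w\Gamma'(z)q+O(1)$. Since $\mathcal Ls=pr+p=O(1)$, this forces $\Gamma'=0$.

Both cases are impossible, because $\Gamma$ has a pole at $z=0$.

*Expansion at $z=\infty$.* The field $\mathbb C(z,q)$ is now algebraic over $\mathbb C(z)$. By (a), it is closed under $d/dt=\dot z\,d/dz$. It contains $r$. It also contains $s$, by (c) if $r\not\equiv0$ and by (d) otherwise.

Embed this field in the field of Puiseux series in $1/z$. Below, $\deg$ is the leading exponent of $z$, the symbol $\sim$ means equality of leading terms, and limits refer to $z\to\infty$. Put $\theta=\dot z/z$, so that $\dot g=\theta z\,dg/dz$.

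**Case 1: $\theta\not\to-1$.** Let $d=\max(\deg\theta,0)$. Then $\deg\mathcal Lz=1+d$, and $\deg\mathcal Lg\le\deg g+d$ for every $g$.

By (a), $q\sim-\mathcal Lz/p$. By (b), $\deg(z-r)\le-2$. Therefore $r\sim z$ and $\mathcal Lr\sim-pq$. This contradicts (d) for $m=4$ and $m=5$.

For $m=6$, (d) gives $s\to-p$, and then (c) gives $\mathcal Lq\sim2pz$. If $d>0$, we would have $\deg\mathcal Lq=1+2d>1$. So $d=0$ and $\deg\mathcal Ls\le0$. This contradicts $\mathcal Ls=pr+p\sim pz$.

**Case 2: $\theta\to-1$.** Now $\mathcal L$ multiplies the coefficient of a leading power $z^j$ by $1-j$. Consequently:

- $\mathcal L$ preserves every degree other than $1$;
- $\mathcal Lg$ never has degree $1$;
- $\mathcal L$ preserves finite limits.

From (a) and (b) we obtain $\deg q<1$ and $q(z-r)\sim2p/z$.

For $m=4$ this gives $q\to0$, and (c) yields $p^2+p=0$, which is impossible.

For $m=5$, (d) gives $\deg r\le1$, and (c) reads $\mathcal Lq=r\varphi+p=\varphi(r+z)$. There are two possibilities.

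- If $r\sim z$, then $q\to2p$ and hence $z-r\to0$. But $\mathcal L(z-r)=-(w+p)q\to-4p^2\neq0$.
- Otherwise $\deg(z-r)=1$ and $\deg q=-2$. Then (c) gives $\deg(r+z)=-1$. But $\mathcal L(r+z)=2p-\varphi q\to2p\ne0$.

For $m=6$, the equation $\mathcal Ls=pr+p$ shows that $\deg r\ne1$. Hence $\deg q\le-2$, and (c) gives $r(w-s)\to-p$. If $\deg r>0$, then $s\to p$, which contradicts $\mathcal Ls=pr+p$. So $r$ has a finite limit $r_0$, and by (d) $s$ has a finite limit $s_0$. These limits satisfy

$$
r_0=p-ps_0,\qquad s_0=pr_0+p,\qquad r_0(p-s_0)=-p .
$$

The first two equations give $r_0=p(1-p)/(1+p^2)$, so $|r_0|<1$. The last two give $r_0^2=1$, a contradiction.

We conclude that $z$ is constant, and so is $w$. We have $w\ne0$, since otherwise (A1) gives $z=-1$ and (a) gives $z=p$. By (a), $q$ is constant. By (b), $q\ne0$ and $r$ is constant. By (c) or (d), $s$ is constant as well.

### A.2. Stationary solutions

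For $m=4$, (a) and (b) give $\varphi=-wq^2$, that is, $w=p/(1+q^2)$. Hence $\varphi<0$ and $z=p-wq\ge p/2$, contrary to (A1).

For $m=5$ we have $z-r=-q(w+p)$. By (b), $\varphi=-2pq^2/(1+q^2)<0$. Then $z<0$, so $wq>p$. This means $q(1-q^2)>1+q^2$, which forces $q<-1$. Now $r=p(q+1)<0$, and (c) gives $q=r\varphi+p>0$, a contradiction.

For $m=6$, put $e=p-q$. The equations become

$$
s=p(r+1),\quad r=p-es,\quad e=r(s-w),\quad r=z-\varphi/q,\quad wq=p-z, \tag{A2}
$$

with $w=p(z+1)/z$. The first two equations imply $(r+1)(1+pe)=1+p$.

If $r<-1$, then $e<0$ and $s<0$, and the third equation gives $w<s<0$. Since $q>p$, it follows that $z>0>\varphi$, contrary to (A1). Hence $r>-1$, $1+pe>0$, and

$$
r=\frac{p(1-e)}{1+pe},\qquad s=\frac{p(1+p)}{1+pe}>0 .
$$

We know that $z\notin\{-1,0,p\}$. Three ranges of $z$ can be excluded.

- **$z>p$.** Here $q<0$ and $e>0$. Thus $r=z-\varphi/q>p$, while $r=p-es<p$.
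- **$-1<z<0$.** Here $w,q,\varphi<0$, so $r<0$ and $e>0$. But $e=r(s-w)<0$.
- **$z<-1$.** Here $0<w<p$, $q>0$ and $wq=p+|z|$.
  - If $e\le1$, then $r\ge0$ and $s\ge p>w$. Thus $e\ge0$ and $q\le p$. From $r\ge0$ we get $p-w=|\varphi|\ge q|z|>q=p-e$. Hence $w<1$ and $wq<p$, a contradiction.
  - If $e>1$, then $-1<r<0$ and $s>p/e$. Thus $w=s+e/|r|>p/e+e\ge2\sqrt p$. In particular $w>e$, so $|\varphi|<q$ and $|z|=|r|+|\varphi|/q<2$. By (A1), $|\varphi|>p/2$. Therefore $w<p/2<q$ and $p>16$. This gives $wq>p^{3/2}>p+2$, again a contradiction.

So $0<z<p$ and $\varphi>1$. From (A1) and (A2),

$$
q=\Big(1-\frac1\varphi\Big)\frac p{p+\varphi},\qquad
r+1=(z+1)\Big(1-\frac{\varphi^3}{p(\varphi-1)}\Big).
$$

It follows that $0<q<1-1/\varphi$ and $p>\varphi^3/(\varphi-1)\ge27/4$. In particular $e>1$, so $\rho:=-r$ lies in $(0,1)$. Equations (A2) now give

$$
\rho=1-\frac sp,\qquad s=\frac{p+\rho}{p-q},\qquad \varphi+q=s+\frac1\rho+\frac1p .
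$$

Using $p>27/4$ and $q<1$, we obtain successively

$$
1+\frac\rho p<s<1.35,\qquad \rho>0.8,\qquad 2+\frac{2.8}p<\varphi+q<2.75,\qquad q<0.64 .
$$

Since $q<1-1/\varphi$, we have $\varphi-1/\varphi>1+2.8/p$, and hence $\varphi>1.6$. If $p\le7.5$, the same inequality gives $\varphi>1.89$, and then $p>\varphi^3/(\varphi-1)>7.58$. Therefore $p>7.5$.

This improves the bounds to

$$
s<\frac{8.5}{6.86}<1.24,\qquad \rho>0.834,\qquad \varphi+q<2.58 .
$$

If $\varphi\ge2.2$, the formula for $q$ gives $q>0.4$, which contradicts the last bound. So $\varphi<2.2$ and $q<0.55$. Together with $z=p/\varphi$, this proves (8) and Lemma 1. ∎

## Appendix B. Perturbations of the stationary configuration

We prove Lemma 2. Put $\rho=-r$, $e=p-q$ and

$$
\beta=\frac{q\varphi}z,\qquad g=\frac{\rho w\varphi}z,\qquad \kappa=s(w-s),\qquad \Omega^2=pe-\kappa,\qquad \nu=\mu-\beta .
$$

The bounds (8) and $p>7.5$ imply

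$$
0<\beta<0.36,\qquad 2.1<g<6.3,\qquad 0<\kappa<1.4p,\qquad \Omega^2>p(p-1.95)>0.74p^2 .
$$

The first two equations of (9) give $v_2=pv_3/\mu$ and $(\mu^2+pe)v_3=s\mu v_4$. The last two give $\rho v_5=gv_4/\nu$ and $v_6=-zv_5/\varphi$. Since $\operatorname{Re}\mu\ge1$, none of $\mu$, $\nu$, $\mu^2+pe$ vanishes. A nonzero solution therefore has $v_4\ne0$.

The third equation of (9) becomes $(\mu+g/\nu)(\mu^2+pe)=\kappa\mu+s\rho p$. Equivalently,

$$
(\mu^2+\Omega^2)(\mu\nu+g)=s\rho p\,\nu-\kappa g . \tag{B1}
$$

The right-hand side has modulus less than $p(1.24|\nu|+1.4g)$. To bound the left-hand side from below, we use the identity

$$
|\zeta^2+a^2|^2=(|\zeta|^2-a^2)^2+4a^2(\operatorname{Re}\zeta)^2\qquad(a\in\mathbb R). \tag{B2}
$$

It gives $|\mu^2+\Omega^2|>1.72p$. Since $\mu\nu+g=(\mu-\beta/2)^2+g-\beta^2/4$, it also gives $|\mu\nu+g|>1.64\sqrt{g-0.04}$.

If $|\nu|\ge3.8$, we use $|\mu\nu+g|\ge|\nu|^2-g$. In this range

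$$
1.72(|\nu|^2-g)-1.24|\nu|-1.4g\ \ge\ 1.72\cdot3.8^2-1.24\cdot3.8-3.12\cdot6.3>0,
$$

so (B1) is impossible.

If $|\nu|<3.8$, then $|\mu|^2<4.16^2<0.31p^2$, and hence $\Omega^2-|\mu|^2>3.2p$. By (B2), $|\mu^2+\Omega^2|>3.6p$. The left-hand side of (B1) thus has modulus greater than $5.9p\sqrt{g-0.04}$, while the right-hand side has modulus less than $p(4.72+1.4g)$. The inequality

$$
5.9\sqrt{g-0.04}>4.72+1.4g
$$

holds at $g=2.1$, where the two sides are about $8.47$ and $7.66$. It also holds at $g=6.3$, where they are about $14.76$ and $13.54$. By concavity it holds on the whole interval, so (B1) is again impossible. ∎
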